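\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\let\phi=\varphi
\let\e=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}[thm]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title{A Riemannian plane with only one injective geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth complete metric on the plane which has a single injective geodesic, up to
reparameterization. This is the least possible number, and it disproves a conjecture of Bangert and
Suhr. The construction realizes every other positive number as well. It also works on the cylinder,
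where it disproves a second conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is about the geodesics of a complete, noncompact Riemannian surface $M$ that come from
infinity and go to infinity without ever meeting themselves. We use the terminology of
\cite{CDL,BS}.

\begin{definition}
If a geodesic $c\colon\R\to M$ is both injective and proper, then $c(\R)$ is called an embedded
geodesic line.
\end{definition}

Injectivity refers to the map defined on all of $\R$, so closed geodesics are never injective.
V.~Bangert and S.~Suhr raised the following problem.

\begin{question}[{\cite[Question 1.3]{BS}}]\label{Q}
What is the least number $n$ of embedded geodesic lines that a complete Riemannian plane can have?
\end{question}

Bangert \cite{Ban81} had shown that there is always such a line, so $n\ge1$. The main theorem of
\cite{BS} provides a plane with exactly two, so $n\le2$. To our knowledge these are the best bounds
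in the literature. It was expected that a second line always exists:

\begin{conjecture}[{\cite[Conjectures 1.5 and 4.1]{BS}}]\label{C}\
\begin{itemize}
\item[(a)] The number $n$ equals $2$.
\item[(b)] A complete Riemannian cylinder always contains a pair of disjoint embedded geodesic lines.
\end{itemize}
\end{conjecture}

Our result is the following.

\begin{thm}\label{T}
Let $M$ be the plane or the cylinder, and let $m\ge1$ be an integer. Then $M$ carries a complete
$C^\infty$ Riemannian metric which has exactly $m$ injective geodesics, up to reparameterization.
All of them are proper.
\end{thm}

The case $m=1$ disproves both parts of Conjecture \ref{C}. Together with \cite{Ban81} it answers
Question \ref{Q}: we have $n=1$.

The examples are obtained by attaching the end $N=[0,\infty)\times S^1$, $S^1=\R/2\pi\Z$, with
coordinates $(t,\theta)$, to one half of a surface of revolution. This half is the set $\{t\le0\}$
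with the metric
\begin{equation}\label{Erev}
dt^2+f(t)^2d\theta^2,
\end{equation}
and we consider two cases.
\begin{itemize}
\item[(P)] $f(t)=\cos t$. Here $\{t\le 0\}$ is a round hemisphere with pole at $t=-\frac\pi2$, and
$M$ is a plane.
\item[(C)] $f(t)=1/\cosh(t/3)$. Here $\{t\le0\}=(-\infty,0]\times S^1$ is a cusp, and $M$ is a
cylinder.
\end{itemize}
All our metrics will agree with \eqref{Erev} on $\{t\le\frac14\}$. In particular the \emph{equator}
$\{t=0\}$ is a closed geodesic. For $\theta\in S^1$ and $p\in(-1,1)$ we let $c_{\theta,p}$ be the
geodesic that starts at $(0,\theta)$ with initial vector
\[
w(\theta,p)=\sqrt{1-p^2}\,\partial_t+p\,\partial_\theta .
\]
In Sections \ref{sec2} and \ref{sec3} we show that the set of injective geodesics can be prescribed:

\begin{proposition}\label{Pmain}
Let $Z\subset S^1$ be a closed set with $0\in Z$. In case {\rm(P)} assume that $Z+\pi=Z$. Then there
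is a complete $C^\infty$ metric on $M$ such that:
\begin{itemize}
\item[(i)] The metric agrees with \eqref{Erev} on $\{t\le\frac14\}$.
\item[(ii)] For $\theta\in Z$ the geodesic $c_{\theta,0}$ is injective and proper.
\item[(iii)] Every injective geodesic is a reparameterization of some $c_{\theta,0}$, $\theta\in Z$.
\end{itemize}
\end{proposition}

Two ingredients of the proof are taken from earlier work. Closing up the end with a round hemisphere,
which an injective geodesic can visit only once, is the idea of \cite{BS}. Changing a metric so that a
field of geodesics meets a given circle at prescribed angles goes back to H.~Gluck and D.~Singer
\cite{GS}, and is also the main tool in \cite{BS}.

What is new is the geometry of the end. The end in \cite{BS} is a rotationally symmetric cusp. Its
radial geodesics have closed orthogonal trajectories, and this forces the sine of the deflection angle
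to have mean value zero. Our end is foliated by geodesics whose orthogonal trajectories do not close
up, so that all the leaves can lean to the same side. The price is that the end cannot be a cusp, and
many other geodesics escape through it. Most of the work consists in showing that these never combine
to form an injective geodesic.

All geodesics have unit speed. Along a geodesic we write $t=t(s)$, $\theta=\theta(s)$ for its
coordinates, with $\theta$ lifted to $\R$ when necessary, and a dot denotes $d/ds$.

\section{The metrics \texorpdfstring{$g_\mu$}{g-mu}}\label{sec2}

We choose functions $k,v\in C^\infty(S^1,[0,\infty))$ with the following properties:
\begin{gather}
\{k>0\}=\left(1,\tfrac32\right),\text{ and }k'\le0\text{ on }\left[\tfrac54,\tfrac32\right],\label{Ek}\\
\{v>0\}=(0,2),\text{ and }v'<0\text{ on }[1,2).\label{Ev}
\end{gather}
For $t>0$ we set
\begin{equation}\label{Eh}
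h_*(t,\theta)=\left(1+\frac1t\right)k(\theta)+e^{-2t}.
\end{equation}
In both cases (P) and (C) we have $f\ge\cos\frac54>e^{-3/2}$ on $[\frac34,\frac54]$. We take $k$ so
small that $f-h_*\ge\kappa$ on $[\frac34,\frac54]\times S^1$ for some $\kappa>0$. After that we
multiply $v$ by a large constant to achieve
\begin{equation}\label{ED}
D:=\int_1^{3/2}\frac{k^2v^2-1}{v\,(k^2v^2+1)}\,d\theta>0 .
\end{equation}
This is possible: if $v$ is replaced by $\lambda v$ and $\lambda\to\infty$, then $\lambda D$ tends to
$\int_1^{3/2}d\theta/v$ by dominated convergence. From now on $k$ and $v$ are fixed.

\begin{lemma}\label{Lh}
There are smooth functions $h\colon N\to(0,1]$ and $\chi=\chi(t)\in[0,1]$ such that:
\begin{itemize}
\item[(i)] $h=f$ and $\chi=0$ for $t\le\frac34$, while $\chi=1$ for $t\ge1$, and $h=h_*$ for
$t\ge\frac54$.
\item[(ii)] $\partial_th<0$ for $t>0$.
\item[(iii)] $\partial_th+\chi\,\partial_\theta(hv)<0$ for $0<t\le1$.
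\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda$ bound $|\partial_\theta(fv)|$ and $|\partial_\theta(h_*v)|$ on
$[\frac34,\frac54]\times S^1$. Choose a smooth nondecreasing function $\lambda(t)$ with $\lambda=0$
for $t\le\frac34$, $\lambda=1$ for $t\ge\frac54$, and $\kappa\lambda'(1)>\Lambda$. Put
$h=(1-\lambda)f+\lambda h_*$. For $t>0$ we have $\partial_th<-\kappa\lambda'$. This gives (ii), and
hence $h\le f(0)=1$. Choose $\delta\in(0,\frac14)$ with $\kappa\lambda'>\Lambda$ on $[1-\delta,1]$,
and let $\chi$ vanish for $t\le1-\delta$ and equal $1$ for $t\ge1$. Since
$|\partial_\theta(hv)|\le\Lambda$ on $[\frac34,\frac54]\times S^1$, we obtain (iii).
\end{proof}

As $t\to\infty$, the function $h$ decreases to $k$ and $\partial_th$ tends to $0$, both uniformly in
$\theta$. The unperturbed metric on $N$ is
\[
g_0=dt^2+\sigma_0^2,\qquad\text{where }\sigma_0=h\,(d\theta-\chi v\,dt).
\]
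The flow lines of $\partial_t+\chi v\,\partial_\theta$ are $g_0$-geodesics. This way of building a
given flow into a variational problem is modelled on the Lagrangians of R.~Ma\~n\'e \cite{Mane}.

We perturb $g_0$ by means of a function in
\[
\mathcal M=\{\mu\in C^\infty(S^1,[0,1))\mid\mu(0)=0\}.
\]
The set $\mathcal M$ carries the $C^\infty$-topology. We fix $\rho\in C^\infty(S^1,[0,\infty))$ with
support in $(2,2\pi)$ and with integral $1$, and associate to $\mu\in\mathcal M$ the function
\[
\e=\e_\mu=\left(\int_{S^1}\mu\,d\theta\right)\rho .
\]
Thus $\e$ and $\mu$ have the same integral, and $\e v=0$.

\begin{proposition}\label{Pmetric}
There is a neighborhood $\mathcal U$ of $0$ in $\mathcal M$, and for every $\mu\in\mathcal U$ a smooth
coframe $(\omega,\sigma)$ on $N$, with the following properties. Here
\[
g_\mu=\omega^2+\sigma^2,
\]
and $V$ is the vector field with $\omega(V)=1$, $\sigma(V)=0$.
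\begin{itemize}
\item[(i)] The form $\omega$ is closed. The coframe equals $(dt,\sigma_0)$ for $\mu=0$, and it
converges to $(dt,\sigma_0)$ in $C^\infty_{\rm loc}$ as $\mu\to0$.
\item[(ii)] On $\{0\le t\le\frac14\}$ the metric $g_\mu$ agrees with \eqref{Erev}. At $(0,\theta)$ we
have
\[
V=w(\theta,\mu(\theta)),\qquad \sigma=\sqrt{1-\mu(\theta)^2}\,d\theta-\mu(\theta)\,dt .
\]
\item[(iii)] On $\{t\ge1\}$ we have $\omega=dt+\e\,d\theta$ and $\sigma=h\,(d\theta-v\,dt)$.
\item[(iv)] We have $dt(V)>0$, and $V$ is tangent to the ray $[0,\infty)\times\{0\}$.
\item[(v)] If a $g_\mu$-geodesic satisfies $0<t(s)\le1$ and $\dot t(s)=0$, then $\ddot t(s)<0$.
\item[(vi)] Extended to $M$ by \eqref{Erev}, the metric $g_\mu$ is complete.
\end{itemize}
\end{proposition}

The proof is an interpolation argument, and is given in the appendix. By shrinking $\mathcal U$ we
also arrange that
\begin{equation}\label{Esmall}
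\int_{S^1}\e\,d\theta=\int_{S^1}\mu\,d\theta<D\quad\text{for all }\mu\in\mathcal U .
\end{equation}

\begin{remark}
The function $\mu$ corresponds to $\sin\phi_\e$ in \cite{BS}. Its integral is the period of $\omega$.
In \cite{BS} the corresponding form is exact, which is why the deflection has to change sign there,
see \cite[Remark 2.1]{BS}.
\end{remark}

\section{Injective \texorpdfstring{$g_\mu$}{g-mu}-geodesics}\label{sec3}

Let $\mu\in\mathcal U$. We begin with some basic facts about $g_\mu$-geodesics. Since $\omega$ is
closed and has norm one, $V$ is locally a gradient field of unit length. So its integral curves are
geodesics. We call them \emph{leaves}. On $\{t\ge1\}$ we have $V=\partial_t+v\,\partial_\theta$. By
Proposition \ref{Pmetric}(iv) every leaf starts on the equator, and $t$ increases strictly to $\infty$
along it.

A geodesic arc $c$ in $N$ that is somewhere tangent to a leaf is contained in this leaf. Otherwise
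$\sigma(\dot c)$ has no zero, and we call $c$ \emph{positive} or \emph{negative} according to the sign
of $\sigma(\dot c)$. Reversing $c$ changes this sign. Proposition \ref{Pmetric}(ii) shows:
\begin{equation}\label{Esign}
\text{\parbox{.85\textwidth}{The initial arc of $c_{\theta,p}$ in $N$ is positive if $p>\mu(\theta)$,
a leaf if $p=\mu(\theta)$, and negative if $p<\mu(\theta)$.}}
\end{equation}

Now let $c$ be a geodesic arc in $\{t\ge1\}$. We put $a=\omega(\dot c)$ and $b=\sigma(\dot c)$, so that
$a^2+b^2=1$. Since $\e v=0$, we have
\begin{equation}\label{Evel}
\dot t+\e\dot\theta=a,\qquad\dot\theta=va+\frac bh .
\end{equation}
We will use the bounded functions
\[
E=g_\mu(\partial_t,\dot c)=a-hvb,\qquad F=\sqrt{1+h^2v^2},\qquad\beta=\frac{h^2v}{F^2}.
\]
From \eqref{Evel} we obtain the identities
\begin{gather}
E^2+h^2\dot\theta^2=F^2,\label{Eenergy}\\
\dot t=\frac E{F^2}+(\beta-\e)\,\dot\theta.\label{Edrift}
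\end{gather}
In particular $|E|>1$ implies $\theta\in(0,2)$. The Euler--Lagrange equation for the coordinate $t$
reads $\dot E=\frac12(\partial_tg_\mu)(\dot c,\dot c)$, that is,
\begin{equation}\label{Emono}
\dot E=\frac{\partial_th}h\,b^2 .
\end{equation}
So $E$ is strictly decreasing unless $c$ lies in a leaf. Finally we have:
\begin{equation}\label{Eturn}
\text{If $b<0$ and $E\le1$, then $\dot\theta<0$.\quad If $b>0$ and $E\ge-1$, then $\dot\theta>0$.}
\end{equation}
Indeed, if $b<0$ and $\dot\theta\ge0$, then $hva\ge|b|$. Hence $0<a<1$ and $aE\ge a^2+b^2=1$, so that
$E>1$. The second statement follows by reversing $c$.

Here is the plan of the proof of Proposition \ref{Pmain}. A half-geodesic that stays in $\{t>0\}$ goes
to infinity. If it is positive, it winds around the end infinitely often. If it is negative, it is
eventually trapped in the strip
\[
S=[1,\infty)\times[0,2].
\]
So the two ends of an injective geodesic cannot have opposite signs, see Lemmas
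\ref{Lescape}--\ref{Lcross}. By \eqref{Esign} this leaves only the geodesics $c_{\theta,p}$ with
$|p|\le\mu(\theta)$, and these start close to leaves. The key Lemma \ref{Lkey} says that the trapped
geodesics cannot accumulate at any leaf other than the ray $\theta=0$. If $\mu$ vanishes fast enough
at $0$, then none of the remaining negative geodesics is trapped, see Lemma \ref{Lchoice}.

\begin{lemma}\label{Lescape}
Let $c\colon[0,\infty)\to\{t>0\}$ be a geodesic. Then $\dot t(s)>0$ whenever $t(s)\le1$, and
$t(s)\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
First we note that $t(s)$ cannot converge to a number $t_\infty\in[0,1]$. If $t_\infty>0$, then a limit
of geodesics $c(s_i+\cdot)$, $s_i\to\infty$, would be a geodesic in the circle $\{t=t_\infty\}$,
contrary to Proposition \ref{Pmetric}(v). If $t_\infty=0$, then $c$ eventually lies in
$\{0<t\le\frac14\}$. There Clairaut's integral $I=f^2\dot\theta$ is constant, and $|I|\le f(t)<1$. So
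$\dot t^2=1-I^2/f^2$ tends to $1-I^2>0$, which is absurd.

If $t(s_0)\le1$ and $\dot t(s_0)\le0$, then Proposition \ref{Pmetric}(v) implies $\dot t<0$ on
$(s_0,\infty)$, and $t$ converges to a number in $[0,1]$. This proves the first claim. It also follows
that $t(s)>1$ for all large $s$. By \eqref{Emono} the function $E$ then has a limit.

If $t$ does not tend to $\infty$, there are $s_i\to\infty$ such that $c(s_i+\cdot)$ converges to a
geodesic $\R\to\{t\ge1\}$. Along this geodesic $E$ is constant, so it lies in a leaf. This is
impossible, since every leaf reaches the equator.
\end{proof}

\begin{lemma}\label{Lpos}
If $c\colon[0,\infty)\to\{t\ge1\}$ is a positive geodesic, then $\theta(s)\to+\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lescape} we have $t\to\infty$. Suppose that $E<-1$ at some parameter, and hence at all
later ones. From then on $\theta\in(0,2)$, so $\e=0$ and $\dot t=a$. The function
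$\Psi(t,\theta)=\int_0^\theta\beta(t,x)\,dx$ is bounded on $S$, and \eqref{Edrift} gives
\[
\frac d{ds}(t-\Psi)=\frac E{F^2}-a\,\partial_t\Psi .
\]
Since $\partial_t\beta=2hv\,\partial_th/F^4$ tends to $0$ uniformly as $t\to\infty$, the right hand
side is eventually less than a negative constant. This contradicts $t\to\infty$.

Thus $E\ge-1$ for all $s$, and $\dot\theta>0$ by \eqref{Eturn}. Suppose that $\theta$ is bounded, so
that $\dot\theta$ is integrable. By \eqref{Eenergy} and $h\le1$ we have $\dot\theta^2\ge1-E^2$. Hence
the limit of $E$ has absolute value at least $1$. As $E$ is decreasing and $-1\le E\le a<1$, this
limit is $-1$. Now \eqref{Edrift} implies $t\to-\infty$, again a contradiction.
\end{proof}

The next lemma is the reason for condition \eqref{ED}. Far out, a geodesic loses height with every
full turn in the negative direction.

\begin{lemma}\label{Lneg}
If $c\colon[0,\infty)\to\{t\ge1\}$ is a negative geodesic, then $E(s)>1$ for all $s\ge0$. In
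particular $c$ is contained in $S$.
\end{lemma}

\begin{proof}
Suppose not. Since $E$ is strictly decreasing and $E\ge a>-1$, there is $E_1\in(0,1)$ with
$-1<E\le E_1$ for all large $s$. For these $s$, \eqref{Eturn} and \eqref{Eenergy} give $\dot\theta<0$
and $h|\dot\theta|=\sqrt{F^2-E^2}$. The function $E\mapsto E/\sqrt{F^2-E^2}$ is increasing, so
\eqref{Edrift} yields
\[
\dot t\le G(t,\theta)\,|\dot\theta|,\qquad\text{where }
G=\e-\beta+\frac{E_1h}{F^2\sqrt{F^2-E_1^2}} .
\]
As $t\to\infty$, the function $G(t,\cdot)$ converges uniformly to
\[
G_\infty=\e+\frac1{1+k^2v^2}\left(\frac{E_1k}{\sqrt{1-E_1^2+k^2v^2}}-k^2v\right).
\]
The term in parentheses vanishes outside $(1,\frac32)$, and it is at most $\frac1v-k^2v$ on
$(1,\frac32)$. So \eqref{ED} and \eqref{Esmall} imply
\[
\int_{S^1}G_\infty\,d\theta\le\int_{S^1}\e\,d\theta-D<0 .
\]
Choose $\delta>0$ such that $G_\infty+\delta$ still has negative integral. Since $t\to\infty$ by Lemma
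\ref{Lescape}, there is $s_1$ with $\dot\theta<0$ and $\dot t\le(G_\infty(\theta)+\delta)|\dot\theta|$
on $[s_1,\infty)$. Every full period contributes a negative amount to the first integral below.
Therefore, for all $s\ge s_1$,
\[
t(s)-t(s_1)\le\int_{\theta(s)}^{\theta(s_1)}(G_\infty+\delta)\,d\theta
\le\int_{S^1}|G_\infty+\delta|\,d\theta .
\]
This contradicts $t\to\infty$.
\end{proof}

\begin{lemma}\label{Lcross}
Let $c_+,c_-\colon[0,\infty)\to\{t>0\}$ be a positive and a negative geodesic. Then their images
intersect.
\end{lemma}

\begin{proof}
By Lemmas \ref{Lescape} and \ref{Lneg}, a terminal part of $c_-$ runs inside $S$ from some height
$t_0$ to infinity. By Lemmas \ref{Lescape} and \ref{Lpos}, there are $t_1>t_0$ and a subarc of $c_+$ in
the rectangle $[t_0,t_1]\times[0,2]$ which joins the sides $\theta=0$ and $\theta=2$. A subarc of $c_-$
joins the other two sides within this rectangle. These two arcs meet.
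\end{proof}

We describe the unit vectors with $a>0$ at points of the circle $\{t=1\}$ by the coordinates
$(\theta,b)\in S^1\times(-1,1)$. Let $\mathcal T$ be the set of those $(\theta,b)$ with $b<0$ whose
geodesic remains in $S$ for all $s\ge0$. On $S$ the coframe $(\omega,\sigma)$ equals $(dt,\sigma_0)$.
Hence \emph{the set $\mathcal T$ does not depend on $\mu$}.

The following lemma uses the two different rates of decay in \eqref{Eh}. The exponential term makes a
trapped geodesic turn back early. The term $k/t$ then makes it lose more of $E$ than it can afford.

\begin{lemma}\label{Lkey}
The closure of $\mathcal T$ contains no point $(\theta,0)$ with $\theta\ne0$.
\end{lemma}

\begin{proof}
Consider a geodesic with initial vector in $\mathcal T$. Along it we have $\e=0$, $\dot t=a$, and
$E>1$ by Lemma \ref{Lneg}. Put
\[
q=-g_\mu(\partial_\theta,\dot c)=-hb\in(0,1].
\]
Then $E=a+vq$, and the Euler--Lagrange equation for the coordinate $\theta$ is
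\begin{equation}\label{Eq}
\dot q=-v'aq-\frac{\partial_\theta h}h\,b^2 .
\end{equation}
From $E>1$ we get $hv\ge vq>1-a\ge\frac12b^2=q^2/(2h^2)$. Therefore
\begin{equation}\label{Etrap}
q<2h^2v\qquad\text{and}\qquad a>1-hv .
\end{equation}

Fix $\bar\theta\in(\frac54,\frac32)$ so close to $\frac32$ that $kv\le\frac14$ on $[\bar\theta,2]$.
Then fix $\bar t\ge3$ such that $hv\le\frac12$ on
\[
R=[\bar t,\infty)\times[\bar\theta,2].
\]
On $R$ we have $\partial_\theta h\le0$ and $v'\le0$ by \eqref{Ek} and \eqref{Ev}. So \eqref{Eq} and
\eqref{Etrap} show that, as long as the geodesic is in $R$,
\begin{equation}\label{ER}
\dot t=a>\tfrac12\qquad\text{and}\qquad\dot q\ge\tfrac12|v'|\,q\ge0 .
\end{equation}

Now suppose that the lemma is false. Then there are geodesics $c_i$ whose initial vectors lie in
$\mathcal T$ and converge to $(\theta_*,0)$, where $\theta_*\in(0,2]$. The $c_i$ converge to the leaf
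through $(1,\theta_*)$. Along this leaf $\dot t=1$ and $\dot\theta=v(\theta)$, so $\theta\to2$. Hence
there is $s_0$ such that $c_i(s_0)\in(\bar t,\infty)\times(\bar\theta,2]$ for all large $i$. The values
$q_i>0$ of $q$ at $\dot c_i(s_0)$ tend to $0$, and along $c_i$ we have
\begin{equation}\label{Ebudget}
1<E(s)\le E(s_0)\le1+q_i\max v\qquad\text{for all }s\ge s_0 .
\end{equation}

\smallskip
\noindent Step 1: The geodesic $c_i$ leaves $R$ after a time of order at most $|\log q_i|$.

Let $s_i$ be the supremum of all $s$ with $c_i([s_0,s])\subset R$. If $s\in[s_0,s_i)$ and
$\theta(s)\ge\frac32$, then $h=e^{-2t}$ at $c_i(s)$, and \eqref{Etrap} and \eqref{ER} give
\[
q_i\le q(s)<2e^{-4t(s)}\max v\le2e^{-2(s-s_0)}\max v .
\]
Thus $\theta(s)\in[\bar\theta,\frac32]$ whenever $s_0+\frac12\log(2\max v/q_i)\le s<s_i$. For these $s$
we have $\dot q\ge\lambda q$, where $\lambda=\frac12\min_{[\bar\theta,3/2]}|v'|>0$. Since
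$q_i\le q\le1$, this can last for a time of at most $\lambda^{-1}|\log q_i|$. So there is a constant
$C$ such that, for all large $i$,
\begin{equation}\label{Etime}
s_i\le C\,|\log q_i| .
\end{equation}

\smallskip
\noindent Step 2: The decrease of $E$ after the time $s_i$.

Since $c_i$ stays in $S$, and $\dot t>0$ in $R$, we have $\theta(s_i)=\bar\theta$ and
$\dot\theta(s_i)\le0$. By \eqref{Evel} the latter means $|b|\ge hva$. Consequently
\[
q(s_i)\ge\tfrac12k(\bar\theta)^2v(\bar\theta)>0 .
\]
Let $J\subset(1,\frac32)$ be a compact interval with $\bar\theta$ in its interior. On
$[2,\infty)\times J$ we have $h\ge\min_Jk>0$. So $\dot t$, $\dot\theta$ and $\dot q$ are uniformly
bounded there, by \eqref{Evel} and \eqref{Eq}. Hence there is $\delta\in(0,1)$, independent of $i$,
such that $k(\theta)\ge\delta$ and $q\ge\delta$ along $c_i|_{[s_i,s_i+\delta]}$. On this interval we
also have $2\le t\le s_i+2$, because $|\dot t|\le1$, $t(0)=1$ and $t(s_i)\ge3$. Using \eqref{Emono},
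\eqref{Eh} and $h\le1$ we find
\[
-\dot E=\frac{|\partial_th|}{h^3}\,q^2\ge\frac{k\,q^2}{t^2}\ge\frac{\delta^3}{(s_i+2)^2}
\qquad\text{on }[s_i,s_i+\delta].
\]
We integrate this and use \eqref{Ebudget} and \eqref{Etime}. The result is
\[
\frac{\delta^4}{(C|\log q_i|+2)^2}\le q_i\max v ,
\]
which is false for large $i$, since $q_i\to0$.
\end{proof}

We can now choose the perturbation.

\begin{lemma}\label{Lchoice}
Let $Z\subset S^1$ be closed with $0\in Z$. There is $\mu\in\mathcal U$ with $\mu^{-1}(0)=Z$ which has
the following property. Whenever $-\mu(\theta)\le p<\mu(\theta)$, the $g_\mu$-geodesic $c_{\theta,p}$
returns to the equator at some $s>0$. If $Z+\pi=Z$, then $\mu$ can be taken $\pi$-periodic.
\end{lemma}

\begin{proof}
For $\mu=0$ the geodesics $c_{\theta,0}|_{[0,\infty)}$ are leaves. So there is $p_0>0$ such that, for
$|p|\le p_0$ and all $\mu$ near $0$, the geodesic $c_{\theta,p}$ reaches $\{t=1\}$, has $\dot t>0$ up
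to and including that moment, and arrives with $a>0$. Its velocity on arrival defines a map
\[
\Pi_\mu\colon S^1\times[-p_0,p_0]\to S^1\times(-1,1).
\]
The map $\Pi_0$ is an immersion, being a transition map between two surfaces transverse to the geodesic
flow. Following geodesics backwards shows that it is injective. So it is an embedding of a compact
annulus. By Proposition \ref{Pmetric}(i) we have $\Pi_\mu\to\Pi_0$ in $C^1$ as $\mu\to0$. Hence there
are $L\ge1$ and a neighborhood $\mathcal U'\subset\mathcal U$ of $0$ such that, for all
$\mu\in\mathcal U'$, we have $\max\mu\le p_0$ and $\Pi_\mu$ is $L$-bi-Lipschitz onto its image. Here
distances are measured in the flat cylinder $S^1\times\R$. By Proposition \ref{Pmetric}(ii) and (iv),
\begin{equation}\label{EPi}
\Pi_\mu(\theta,\mu(\theta))\in S^1\times\{0\}\qquad\text{and}\qquad\Pi_\mu(0,0)=(0,0).
\end{equation}

Let $|\theta|$ denote the distance from $\theta$ to $0$ in $S^1$. For $0<r\le\pi$ let $d(r)$ be the
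minimum of $1$ and the distance between $\mathcal T$ and $\{(x,0)\mid|x|\ge r\}$. The function $d$ is
nondecreasing and independent of $\mu$, and it is positive by Lemma \ref{Lkey}. We choose
$\mu\in\mathcal U'$ with $\mu^{-1}(0)=Z$ and
\begin{equation}\label{Eflat}
2L\,\mu(\theta)<d(|\theta|/L)\qquad\text{for all }\theta\ne0 .
\end{equation}
To do so, take smooth functions $\phi_j\ge0$, $j\ge1$, with compact supports in $S^1\setminus Z$, such
that the sets $\{\phi_j>0\}$ cover $S^1\setminus Z$. If $Z+\pi=Z$, take them $\pi$-periodic. Since
$0\in Z$, the right hand side of \eqref{Eflat} has a positive lower bound on the support of each
$\phi_j$. So $\mu=\sum_j\delta_j\phi_j$ has the required properties if the numbers $\delta_j>0$ are
small enough.

Let $-\mu(\theta)\le p<\mu(\theta)$. Then $\theta\ne0$, and the initial arc of $c_{\theta,p}$ is
negative by \eqref{Esign}. Suppose that $c_{\theta,p}$ never returns to the equator. By Lemma
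\ref{Lescape} it stays in $\{t\ge1\}$ once it has reached this set, and then Lemma \ref{Lneg} shows
$\Pi_\mu(\theta,p)\in\mathcal T$. On the other hand \eqref{EPi} gives
$\Pi_\mu(\theta,\mu(\theta))=(x,0)$ with $|x|\ge|\theta|/L$. The distance between these two points is
at most $L|p-\mu(\theta)|\le2L\mu(\theta)$. This contradicts \eqref{Eflat}.
\end{proof}

The last lemma is needed only for the cylinder.

\begin{lemma}\label{Lcusp}
In case {\rm(C)}, a geodesic that contains an arc in $\{t<0\}$ with Clairaut integral
$I=f^2\dot\theta\ne0$ is not injective.
\end{lemma}

\begin{proof}
On $(-\infty,0)$ the function $f$ increases from $0$ to $1$, and
$0<f'=\frac13f\sqrt{1-f^2}\le\frac13\sqrt{1-f^2}$. Extend the arc in both directions until it meets the
equator. It has a lowest point, where $f=|I|$, and it is symmetric under the reflection in the meridian
through this point. Along each of its two halves $\theta$ changes by
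\[
\int_{|I|}^1\frac{|I|\,df}{f'\,f\sqrt{f^2-I^2}}\ge
3\int_{|I|}^1\frac{|I|\,df}{f\sqrt{(f^2-I^2)(1-f^2)}}=\frac{3\pi}2>\pi ,
\]
where the last integral is evaluated by substituting $u=f^{-2}$. So the two halves meet on the opposite
meridian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
We use the metric $g_\mu$ with $\mu$ from Lemma \ref{Lchoice}, taken $\pi$-periodic in case (P). It is
complete and satisfies (i) by Proposition \ref{Pmetric}.

Let $\theta\in Z$. In case (P) we have $\mu(\theta)=\mu(\theta+\pi)=0$. By \eqref{Esign} the geodesic
$c_{\theta,0}$ consists of a half great circle through the pole and of the two distinct leaves that
start at $(0,\theta)$ and $(0,\theta+\pi)$. In case (C) it consists of the meridian
$(-\infty,0]\times\{\theta\}$ and of one leaf. This proves (ii).

To prove (iii), let $c\colon\R\to M$ be an injective geodesic. Suppose that $c$ is contained in
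$\{t>0\}$. Then $c$ does not lie in a leaf, so the half-geodesics $s\mapsto c(1+s)$ and
$s\mapsto c(-s)$, $s\ge0$, have opposite signs. By Lemma \ref{Lcross} they intersect, which is
impossible. Hence $c$ meets $\{t\le0\}$. Since $c$ is not periodic, it is nowhere tangent to the
equator, and so it meets $\{t<0\}$.

Case (P). We first argue as in \cite[Lemma 3.4]{BS}. Each passage of $c$ through the hemisphere is a
half great circle with antipodal endpoints on the equator. Two such arcs always have a common point, so
there is only one passage. Hence there are $\theta$ and $p$ such that the rest of $c$ consists of the
two half-geodesics
\[
c_{\theta,p}|_{(0,\infty)}\qquad\text{and}\qquad c_{\theta+\pi,-p}|_{(0,\infty)} .
\]
They are disjoint and contained in $\{t>0\}$. Recall that $\mu(\theta+\pi)=\mu(\theta)\ge0$. If
$|p|>\mu(\theta)$, then by \eqref{Esign} one of them is positive and the other one is negative,
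contrary to Lemma \ref{Lcross}. So $|p|\le\mu(\theta)$. Since neither half-geodesic returns to the
equator, Lemma \ref{Lchoice} gives $p=\mu(\theta)$ and $-p=\mu(\theta)$. Thus $p=0$ and $\theta\in Z$.

Case (C). By Lemma \ref{Lcusp} the geodesic $c$ contains a meridian of the cusp, so we may assume that
$c=c_{\theta,0}$. Suppose that $\theta\notin Z$. By \eqref{Esign} and Lemma \ref{Lchoice} the initial
arc of $c$ in $N$ is negative, and there is a first $s>0$ at which $c$ returns to the equator. We have
$\sigma(\dot c(s))<0$, while $\sigma(-\partial_t)=\mu\ge0$ on the equator. Hence
$\dot c(s)\ne-\partial_t$, and $c$ enters $\{t<0\}$ with nonzero Clairaut integral. This contradicts
Lemma \ref{Lcusp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
We apply Proposition \ref{Pmain} with $Z=\frac\pi m\Z/2\pi\Z$ in case (P), and with
$Z=\frac{2\pi}m\Z/2\pi\Z$ in case (C). Let $\theta,\theta'\in Z$ be distinct. By the description in the
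proof of (ii), the geodesics $c_{\theta,0}$ and $c_{\theta',0}$ have the same image if and only if we
are in case (P) and $\theta'=\theta+\pi$. In both cases we obtain exactly $m$ injective geodesics.
\end{proof}

\section{Related results and open problems}

The problem of finding an embedded geodesic line in every complete Riemannian plane goes back to
S.~Cohn-Vossen \cite{CV36} and was solved in \cite{Ban81}. Conjecture \ref{C}(a) has a compact analogue
which is true: a Riemannian disk with strictly convex boundary has two simple geodesic chords
orthogonal to the boundary, see \cite[Theorem 4.2]{HS}. Theorem \ref{T} shows that this multiplicity
does not carry over to complete planes.

Under additional hypotheses there are many lines. If a complete plane has no simple closed geodesic and
its total curvature exists, then every point lies on an embedded geodesic line. This follows from
\cite{Ban81,BanInv}, see \cite[Theorem 4.2]{BS}. A.~Carlotto and C.~De~Lellis \cite{CDL} obtained
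uncountably many lines by min-max in asymptotically conical planes of nonnegative curvature.

The planes of \cite{BS} have total curvature $2\pi$, and they can be chosen to have finite area. Our
examples differ in both respects. Their area is infinite, since on $\{t\ge1\}$ the area form is
$h\,dt\wedge d\theta$ and $h\ge k$. Over the interval $1<\theta<\frac32$ they converge, as
$t\to\infty$, to the $t$-invariant metric $dt^2+k^2(d\theta-v\,dt)^2$. The length of its Killing field
$\partial_t$ exceeds $1$ and tends to $1$ at both ends of the interval, so its curvature is positive
somewhere. Hence $\int_MK^+\,dA=\infty$ for $g_\mu$, and by Cohn-Vossen's inequality \cite{CV35} the
total curvature does not exist. So Conjecture \ref{C} may still hold in smaller classes of metrics.

\begin{question}
Must a complete Riemannian plane have two embedded geodesic lines if its area is finite, or if its
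total curvature exists?
\end{question}

The functions $k$, $v$ and the cutoff functions used above are not real analytic.

\begin{question}
Is there a complete real analytic plane with only one embedded geodesic line?
\end{question}

\appendix
\section{Proof of Proposition \ref{Pmetric}}

In the following $\mu\in\mathcal M$ is close to $0$. Finitely many such conditions will occur, and they
define $\mathcal U$.

\smallskip
\noindent Step 1: A geodesic field near the equator.

Let $\hat g$ be the metric \eqref{Erev} on $Q=[0,\frac12]\times S^1$. By Clairaut's relation, the
$\hat g$-geodesic with initial vector $w(\theta,\mu(\theta))$ traces the curve
\[
t\mapsto\Phi_\mu(t,\theta)=\left(t,\ \theta+\int_0^t
\frac{\mu(\theta)\,dx}{f(x)\sqrt{f(x)^2-\mu(\theta)^2}}\right).
\]
As $\mu\to0$, the map $\Phi_\mu\colon Q\to Q$ tends to the identity in $C^\infty$. So it is a
diffeomorphism, and these geodesics foliate $Q$. Let $W$ be their unit tangent field, and let
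$(\hat\omega,\hat\sigma)$ be the $\hat g$-orthonormal coframe with $\hat\omega=\hat g(W,\cdot)$ that
has the orientation of $(dt,d\theta)$. It tends to $(dt,f\,d\theta)=(dt,\sigma_0)$ in $C^\infty$ as
$\mu\to0$.

Since $W$ has unit length, we have $d\hat\omega(W,\cdot)=\hat g(\nabla_WW,\cdot)=0$. In dimension two
this means that $\hat\omega$ is closed. Its integral over the equator is
$\int_{S^1}\mu\,d\theta=\int_{S^1}\e\,d\theta$. Hence
\[
\hat\omega=dt+\e\,d\theta+du
\]
for a unique $u\in C^\infty(Q)$ with $u(0,0)=0$, and $u\to0$ in $C^\infty$ as $\mu\to0$.

\smallskip
\noindent Step 2: The coframe.

Fix a smooth function $\zeta(t)$ with $\zeta=1$ for $t\le\frac14$ and $\zeta=0$ for $t\ge\frac13$. On
$N$ we define
\[
\omega=dt+\e\,d\theta+d(\zeta u),\qquad\sigma=\zeta\hat\sigma+(1-\zeta)\sigma_0 .
\]
These forms satisfy (i) and (iii). They equal $\hat\omega,\hat\sigma$ for $t\le\frac14$, which gives
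(ii). For $t\ge1$ we have $\omega\wedge\sigma=h\,dt\wedge d\theta$ and
$V=\partial_t+v\,\partial_\theta$, since $\e v=0$. On the compact set $\{0\le t\le1\}$ the conditions
$\omega\wedge\sigma\ne0$ and $dt(V)>0$ hold for $\mu=0$, and hence for $\mu$ near $0$. Since
$\mu(0)=0$, we have $W=\partial_t$ and $\hat\sigma(\partial_t)=0$ on $[0,\frac12]\times\{0\}$. Since
$v(0)=0$, we have $\sigma_0(\partial_t)=0$ on $[0,\infty)\times\{0\}$. So $\sigma(\partial_t)=0$ on
this ray, and (iv) is proved.

\smallskip
\noindent Step 3: Proof of (v).

Along a geodesic we have $\ddot t=\operatorname{Hess}t\,(\dot c,\dot c)$. So we must show that
$\operatorname{Hess}t\,(\partial_\theta,\partial_\theta)<0$ for $0<t\le1$. For $0<t\le\frac14$ this
quantity equals $ff'<0$. For the metric $g_0$ the gradient of $t$ is the unit vector field
$\partial_t+\chi v\,\partial_\theta$, and the area form is $h\,dt\wedge d\theta$. Hence
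$\operatorname{Hess}t=(\Delta t)\,\sigma_0^2$, where
\[
\Delta t=\frac{\partial_th+\chi\,\partial_\theta(hv)}h .
\]
By Lemma \ref{Lh}(iii) the required inequality holds for $g_0$ on the compact set
$\{\frac14\le t\le1\}$. By (i) it persists there for $\mu$ near $0$.

\smallskip
\noindent Step 4: Proof of (vi).

It suffices to show that $t$ is bounded along every curve of finite length. On $\{t\le1\}$ the norm of
$dt$ is bounded. So it is enough to bound the change of $t$ along an arc $\gamma$ in $\{t\ge1\}$ in
terms of its length $\ell$. Let $J\subset(1,\frac32)$ be a compact interval of positive length. On
$[1,\infty)\times J$ the norm of $d\theta=v\omega+\sigma/h$ is bounded, since $h\ge\min_Jk>0$ there.
Thus the lengths of the arcs that cross this strip have a positive lower bound. It follows that the
lifted coordinate $\theta$ changes along $\gamma$ by at most $C(1+\ell)$, where $C$ is independent of
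$\gamma$. The integral $\int_\gamma\e\,d\theta$ depends only on the endpoints of the lift. We conclude
that
\[
\left|\int_\gamma dt\right|\le\left|\int_\gamma\omega\right|+\left|\int_\gamma\e\,d\theta\right|
\le\ell+C(1+\ell)\max\e .
\]
This finishes the proof of Proposition \ref{Pmetric}.\qed

\begin{thebibliography}{9}

\bibitem{Ban81}
V.~Bangert, \emph{On the existence of escaping geodesics}, Comment. Math. Helv. \textbf{56} (1981),
59--65.

\bibitem{BanInv}
V.~Bangert, \emph{Geodesics and totally convex sets on surfaces}, Invent. Math. \textbf{63} (1981),
507--517.

\bibitem{BS}
V.~Bangert and S.~Suhr, \emph{A Riemannian plane with only two injective geodesics},
arXiv:2208.08475 (2022).

\bibitem{CDL}
A.~Carlotto and C.~De~Lellis, \emph{Min-max embedded geodesic lines in asymptotically conical
surfaces}, J. Differential Geom. \textbf{112} (2019), 411--445.

\bibitem{CV35}
S.~Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. \textbf{2}
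(1935), 69--133.

\bibitem{CV36}
S.~Cohn-Vossen, \emph{Totalkr\"ummung und geod\"atische Linien auf einfachzusammenh\"angenden offenen
vollst\"andigen Fl\"achenst\"ucken}, Mat. Sbornik (N.S.) \textbf{1} (1936), 139--164.

\bibitem{GS}
H.~Gluck and D.~Singer, \emph{Scattering of geodesic fields, I}, Ann. of Math. (2) \textbf{108}
(1978), 347--372.

\bibitem{HS}
J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology \textbf{33} (1994), 25--43.

\bibitem{Mane}
R.~Ma\~n\'e, \emph{On the minimizing measures of Lagrangian dynamical systems}, Nonlinearity
\textbf{5} (1992), 623--638.

\end{thebibliography}

\end{document}
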